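\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\M}{\mathsf{M}}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\disp}{disp}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title{Anosov groups that are indiscrete in pinched negative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $\kappa\geq 1$, we construct a torsion-free Anosov subgroup of $\SL_{226}(\R)$ that does not embed discretely in any finite product of isometry groups of Hadamard manifolds with curvature in $[-\kappa^2,-1]$, whatever their dimensions. These subgroups split as trees of groups with cyclic edge groups, in which each vertex group is free or a uniform lattice in $\Sp(2,1)$.
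\end{abstract}

\maketitle

\section{Introduction}

For $\kappa\geq 1$, we call a complete simply connected Riemannian manifold {\em $\kappa$-pinched} if its sectional curvatures lie in $[-\kappa^2,-1]$. We assume no homogeneity and no bound on the dimension. Up to scaling, the symmetric spaces of noncompact type and rank $1$ are $2$-pinched.

Anosov subgroups, introduced by Labourie \cite{Lab} and Guichard--Wienhard \cite{GW}, are the analogues in higher rank of convex cocompact groups. Answering a question of Canary, Douba--Tsouvalas \cite[Thm.~2]{DT} found Anosov groups with no discrete and faithful representation into any Lie group isogenous to a product of rank-$1$ Lie groups. Their examples are free products of a uniform lattice in $\mathsf{F}_4^{(-20)}$ and one in $\Sp(m,1)$, $m\geq 51$. Building on work of Tholozan--Tsouvalas \cite{TT}, Dey--Tsouvalas \cite{DeT} later found one-ended Anosov groups that are indiscrete in every rank-$1$ Lie group. These results rest on superrigidity \cite{Cor,GS}, and they concern symmetric spaces only.

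We show that the phenomenon persists in variable curvature, for an arbitrary pinching constant, and among the Anosov subgroups of a single Lie group.

\begin{theorem}\label{main}
For every $\kappa\geq 1$ and $n\geq 1$, there is a torsion-free $P_1$-Anosov subgroup $\Lambda<\SL_{226}(\R)$ with the following property. No subgroup of index at most $n$ in $\Lambda$ admits a discrete and faithful representation into a product $\Isom(Y_1)\times\cdots\times\Isom(Y_q)$, where $q\geq 1$ and the $Y_i$ are $\kappa$-pinched manifolds of any dimensions.
\end{theorem}

In particular, $\Lambda$ is not the fundamental group of any complete manifold with curvature in $[-\kappa^2,-1]$. Obstructions to pinching go back to Gromov--Thurston \cite{GT}, in a fixed dimension. Obstructions valid in all dimensions are known for nilpotent groups \cite{BK}, and for hyperbolic groups that fix a point whenever they act on a Hadamard manifold \cite{Gro03,IN}. Non-elementary Anosov groups belong to neither class.

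Theorem \ref{main} follows from a statement in which no lower curvature bound appears. Both are proved in \S\ref{proofs}.

\begin{theorem}\label{almost}
There is a torsion-free uniform lattice $\Gamma<\Sp(2,1)$, with a finite generating set $S$, for which the following holds. For every $\varepsilon>0$ and $n\geq 1$, the group $\Gamma$ embeds in a torsion-free $P_1$-Anosov subgroup $\Lambda<\SL_{226}(\R)$ so that, for each subgroup $\Lambda'<\Lambda$ of index at most $n$:
\begin{enumerate}
\item $\Lambda'$ contains $\Gamma$;
\item whenever $\Lambda'$ acts by isometries on a complete $\mathrm{CAT}(-1)$ space, some point is moved less than $\varepsilon$ by every element of $S$.
\end{enumerate}
\end{theorem}

The proofs use Property (T) in place of superrigidity. The aim is to force many long elements of $\Gamma$ to have bounded translation length in every $\mathrm{CAT}(-1)$ action. One cannot do this by identifying them with short elements of other lattices in $\Sp(2,1)$, because such amalgams are not linear \cite{TT}. Instead we pass through convex projective pairs of pants. In $\SL_3(\R)$, an interior curve of a pair of pants can have arbitrarily large eigenvalues while the boundary holonomies stay fixed up to conjugacy. In a $\mathrm{CAT}(-1)$ space, the boundary lengths bound the length of that curve.

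The pieces are assembled by the next theorem, proved in \S\ref{trees}. An element of a torsion-free hyperbolic group is {\em primitive} if it is nontrivial and not a proper power. A family of elements is {\em independent} if its members are primitive and no two of them are conjugate, even after inverting one. A {\em proper cone} is a closed convex cone that has nonempty interior and contains no line.

\begin{theorem}\label{combination}
Let $\Lambda$ be the fundamental group of a finite tree of groups, with non-elementary torsion-free hyperbolic vertex groups $H_v$ and infinite cyclic edge groups $\langle c_e\rangle$. Suppose that the $c_e$ incident to each vertex form an independent family. Let $\rho_v:H_v\to\SL_d(\R)$ be $P_1$-Anosov representations that preserve a common proper cone. Suppose that, for each edge $e=\{v,v'\}$, we have $\rho_v(c_e)=\rho_{v'}(c_e)$, and that the largest and smallest moduli of the eigenvalues of this matrix are reciprocal. Then $\Lambda$ embeds as a $P_1$-Anosov subgroup of $\SL_{d^2+1}(\R)$.
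\end{theorem}

This is close in spirit to the combination theorems of Dey--Kapovich \cite{DK}, Danciger--Gu\'eritaud--Kassel \cite{DGK} and Dey--Tsouvalas \cite{DeT}. We borrow the use of invariant convex cones from \cite{DGK}, and that of short coset representatives from \cite{DK,DeT}. The virtual amalgamation theorems in \cite{DGK,DeT} do not suffice here, since we cannot pass to finite-index subgroups of the vertex groups.

The group in Theorem \ref{main} depends on $\kappa$ and $n$. We have not been able to decide whether one Anosov group can serve for all $\kappa$, or for all $n$. For rank-$1$ Lie groups, \cite{DT} does treat all finite-index subgroups at once. The free product of our $\Lambda$ with their example is Anosov by \cite[Thm.~3]{DT}, and it has both indiscreteness properties.

\section{Preliminaries}

For an invertible real matrix $g$, let $\gap(g)$ be the logarithm of the ratio of its two largest singular values. Multiplying $g$ on either side by a fixed matrix changes $\gap(g)$ by a bounded amount. A representation $\rho:H\to\SL_d(\R)$ of a finitely generated group is {\em $P_1$-Anosov} if there are $b,C>0$ such that
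\[
\gap(\rho(\gamma))\geq b|\gamma|-C\qquad\text{for all }\gamma\in H,
\]
where $|\cdot|$ is a word length. In that case $\ker\rho$ is finite and $H$ is hyperbolic. Moreover, there are equivariant maps assigning to each $\xi\in\partial H$ a line $\R p_\xi\subset\R^d$ and a hyperplane $\ker\varphi_\xi$, with two properties \cite{KLP,BPS,GGKW}.
\begin{enumerate}
\item[(A1)] We have $\varphi_\eta(p_\xi)=0$ if and only if $\xi=\eta$.
\item[(A2)] If $\gamma_j\to\xi$ and $\gamma_j^{-1}\to\eta$, then every limit point of $\rho(\gamma_j)/\|\rho(\gamma_j)\|$ is a nonzero multiple of the map $w\mapsto\varphi_\eta(w)p_\xi$.
\end{enumerate}

For an isometry $g$ and a finite set $F$ of isometries of a $\mathrm{CAT}(-1)$ space, put
\[
\ell(g)=\lim_{j\to\infty}\tfrac1j\, d(o,g^jo),\qquad \disp(F)=\inf_o\,\max_{g\in F}d(o,go).
\]
A word of length $j$ in $F\cup F^{-1}$ has $\ell\leq j\disp(F)$. There is a universal constant $K$ such that, for every point $o$,
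\begin{align}
d(o,g^2o)&\leq d(o,go)+\ell(g)+K,\label{gromov}\\
\disp(F)&\leq \max_{g,g'\in F}\max\{\ell(g),\tfrac12\ell(gg')\}+K.\label{bochi}
\end{align}
The first inequality is a standard property of hyperbolic spaces \cite[Ch.~9]{CDP}. The second is a theorem of Breuillard--Fujiwara \cite[Thm.~1.4]{BF}.

The next lemma is well known; compare \cite{Gro03,Sha,FM}.

\begin{lemma}\label{T}
Let $H$ be a group with Property (T) and $F$ a finite generating set.
\begin{enumerate}
\item The number $\disp(F)$ is bounded above over all actions of $H$ on complete $\mathrm{CAT}(-1)$ spaces.
\item There is $\varepsilon_0>0$ such that every action of $H$ with $\disp(F)<\varepsilon_0$ on a Hadamard manifold of curvature at least $-1$ has a fixed point.
\end{enumerate}
\end{lemma}

\begin{proof}
If (1) fails, rescale a sequence of actions with $\disp(F)\to\infty$ so that $\disp(F)=1$, and base them at points that nearly realize the infimum. An ultralimit is an action on a complete real tree with no fixed point. This contradicts Property (T) \cite[Ch.~6]{HV}.

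If (2) fails, there are actions without fixed points on such manifolds $Y_j$, for which $D_j(o)=\max_{g\in F}d(o,go)$ takes a value below $1/j$. We can find $o_j\in Y_j$ such that $r_j=D_j(o_j)<1/j$ and $D_j\geq r_j/2$ on the ball of radius $jr_j$ about $o_j$. Indeed, otherwise repeated halving of $D_j$ gives a Cauchy sequence, whose limit is a fixed point. After rescaling $Y_j$ by $1/r_j$, the curvature tends to $0$. By Rauch comparison, the exponential maps at $o_j$ become $(1+o(1))$-bi-Lipschitz on balls of any fixed radius. An ultralimit is therefore a Hilbert space on which $H$ acts without a fixed point, again contradicting Property (T) \cite[Ch.~4]{HV}.
\end{proof}

We realize $\G=\Sp(2,1)<\SL_3(\HH)$ as the unitary group of the form $h(z,z')=\bar z_1z_3'+\bar z_2z_2'+\bar z_3z_1'$. Let $X$ be its symmetric space, scaled so that
\[
a_t=\operatorname{diag}(e^t,1,e^{-t})
\]
has translation length $\ell_X(a_t)=|t|$. Let $\xi_+,\xi_-\in\partial X$ be the attracting and repelling points of $a_1$. Put $\mathsf A=\{a_t\}$, let $\M\cong\Sp(1)\times\Sp(1)$ be the compact group of diagonal matrices in $\G$ with unit entries, and let $\mathsf N^+$ and $\mathsf N^-$ be the upper and lower unipotent subgroups. The set $\mathsf N^-\M\mathsf A\mathsf N^+$ is open and dense in $\G$, and is diffeomorphic to the product of its four factors. For $n^\pm\in\mathsf N^\pm$, both $a_tn^-a_{-t}$ and $a_{-t}n^+a_t$ tend to $1$ as $t\to+\infty$. Every loxodromic $a\in\G$ is conjugate to $ma_t$, with $m\in\M$ and $t=\ell_X(a)$.

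A {\em reflection} in $\G$ is a map $z\mapsto z-2w\,h(w,z)$ with $h(w,w)=1$. Its fixed set in $X$, called its {\em mirror}, is a quaternionic line. If two mirrors lie at distance $r>0$, the product of the two reflections is conjugate to $a_{2r}$.

The group $\SL_3(\HH)$ acts by $g\cdot Z=gZg^*$ on the $15$-dimensional real space of Hermitian $3\times3$ quaternionic matrices. This defines a homomorphism
\[
\iota:\SL_3(\HH)\to\SL_{15}(\R)
\]
whose image preserves the proper cone of positive semidefinite matrices. The singular values of $\iota(g)$ are the pairwise products of those of $g$. Hence $\iota$ is $P_1$-Anosov on every convex cocompact subgroup of $\G$ and on every $P_1$-Anosov subgroup of $\SL_3(\R)$. For $t>0$, the extreme moduli of the eigenvalues of $\iota(ma_t)$ are $e^{\pm2t}$.

We now fix $\Gamma$. Consider the unitary group of $|z_1|^2+|z_2|^2-\sqrt2|z_3|^2$ over the order $\Z[\sqrt2][i,j,k]$, and conjugate it into $\G$ by a real matrix. Let $\Gamma$ be a torsion-free subgroup of finite index, and let $S$ be a finite generating set. Then $\Gamma$ is a uniform lattice in $\G$, so it has Property (T) \cite{HV}. It meets the group $\mathsf{SO}(2,1)^\circ<\G$ of real matrices in a uniform lattice.

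\begin{lemma}\label{primitive}
Suppose that $g,g'\in\Gamma$ do not commute. Then $\ell_X(g^mg')\to\infty$ as $m\to+\infty$, and $g^mg'$ is primitive for all large $m$.
\end{lemma}

\begin{proof}
The stabilizer in $\Gamma$ of either fixed point of $g$ is the cyclic centralizer of $g$. So $g'$ moves the pair of fixed points of $g$ off itself. Let $o$ lie on the axis of $g$, and put $w=g^mg'$. The Gromov product $(w^{-1}o\,|\,wo)_o$ is bounded independently of $m$. Therefore $\ell_X(w)=m\ell_X(g)+O(1)$, and the segment $[o,g^mo]$ lies within a uniform distance of the axis of $w$.

Suppose that $w=u^k$ with $k\geq2$. Then $u$ translates along this axis by at most $\ell_X(w)/2$. So for each $0\leq j\leq m/3$ there is $j'$ such that $ug^jo$ is uniformly close to $g^{j'}o$. The elements $g^{-j'}ug^j$ lie in a finite set independent of $m$. For large $m$, two of them coincide, so $u$ conjugates a nonzero power of $g$ to a power of $g$. Then $u$ commutes with $g$, and hence so does $g'=g^{-m}u^k$. This is a contradiction.
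\end{proof}

\section{Proofs of Theorems \ref{main} \& \ref{almost}}\label{proofs}

We first show that finitely many translation lengths control the displacement of $\Gamma$ down to any prescribed scale.

\begin{lemma}\label{detect}
Given $\varepsilon,B,L>0$, there is a finite independent family $\mathcal A\subset\Gamma$ that normally generates $\Gamma$, satisfies $\ell_X(a)\geq L$ for all $a\in\mathcal A$, and has the following property. If $\Gamma$ acts on a complete $\mathrm{CAT}(-1)$ space with $\ell(a)\leq B$ for all $a\in\mathcal A$, then $\disp(S)<\varepsilon$.
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the set of primitive elements of $\Gamma$ with $\ell_X\geq L$. It generates $\Gamma$ by Lemma \ref{primitive}, since $g^mg'$ and $g^{m+1}g'$ generate $\langle g,g'\rangle$. It suffices to find a finite subset of $\mathcal P$ with the last property in the statement. We can then enlarge it to a generating set, and keep one element from each class under conjugation and inversion.

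Suppose there is no such subset. Then there are actions on complete $\mathrm{CAT}(-1)$ spaces $Y_j$ with $\disp(S)\geq\varepsilon$, such that each $a\in\mathcal P$ has $\ell(a)\leq B$ in $Y_j$ for all large $j$. By Lemma \ref{T}(1), we can choose $o_j\in Y_j$ whose displacement under $S$ is uniformly bounded. Then $\Gamma$ acts on the ultralimit $(Y,o)$, which is a complete $\mathrm{CAT}(-1)$ space, and $\disp(S)\geq\varepsilon$ in $Y$. For $a\in\mathcal P$, we apply \eqref{gromov} to $a^m$ in $Y_j$ and pass to the limit, obtaining
\[
d(o,a^{2m}o)\leq d(o,a^mo)+mB+K.
\]
Dividing by $m$ and letting $m\to\infty$ shows that $\ell(a)\leq B$ in $Y$.

The orbits of $\Gamma$ in $Y$ are unbounded, since $\Gamma$ has no fixed point. Recall that the finite-index subgroups of $\Gamma$ have no nonzero homomorphisms to $\R$. If $\Gamma$ preserved a pair of points of $\partial Y$, it would thus have bounded orbits on the geodesic joining them. If it fixed a point of $\partial Y$, it would preserve the horospheres centered there, and the displacement of $S$ would tend to $0$ along a ray to that point. Both are impossible.

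By Gromov's classification of actions on hyperbolic spaces \cite[\S8]{Gro87}, there are therefore $g,g'\in\Gamma$ such that $g$ is loxodromic on $Y$ and $g'$ moves its pair of fixed points off itself. The Gromov products $\big((g^mg')^{-1}o\,|\,g^mg'o\big)_o$ are bounded, so \eqref{gromov} gives $\ell(g^mg')\to\infty$ in $Y$. But $g$ and $g'$ do not commute, so $g^mg'\in\mathcal P$ for large $m$, by Lemma \ref{primitive}. This contradicts the bound $\ell\leq B$ on $\mathcal P$.
\end{proof}

Next come the pairs of pants. The deformation we use is classical \cite{Vin,Gol}.

\begin{lemma}\label{pants}
For every $t_0>0$ there is $t_1>0$ with the following property. For each $t\geq t_1$, there is a $P_1$-Anosov free subgroup $P<\SL_3(\R)$ with basis $x,y$, such that $x$, $y$ and $xy$ are conjugate to $a_{t_0}$, while $xy^{-1}$ is conjugate to $a_t$.
\end{lemma}

\begin{proof}
Put $k=2\cosh(t_0/2)>2$. For $\tau>0$, let $f_1,f_2,f_3$ be the linear forms on $\R^3$ given by the rows of
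\[
\begin{pmatrix}2&-k\tau&-k/\tau\\ -k/\tau&2&-k\tau\\ -k\tau&-k/\tau&2\end{pmatrix}.
\]
The determinant is $8-6k^2-k^3(\tau^3+\tau^{-3})\neq0$. Let $e_1,e_2,e_3$ be the standard basis, and put $r_i(w)=w-f_i(w)e_i$. By Vinberg \cite{Vin}, the $r_i$ realize $\Z/2*\Z/2*\Z/2$ as a reflection group. This group is $P_1$-Anosov by \cite[Cor.~1.18]{DGKLM}, because $f_i(e_j)f_j(e_i)=k^2>4$ for $i\neq j$. Let $P$ be its even subgroup, which is free on $x=r_1r_2$ and $y=r_2r_3$.

The product of two linear reflections with data $(f,e)$ and $(f',e')$ is conjugate to $a_t$ whenever $f(e')f'(e)=4\cosh^2(t/2)>4$. This gives the claim for $x$, $y$ and $xy=r_1r_3$. For $xy^{-1}=r_1(r_2r_3r_2)$, the relevant product is
\[
f_1(r_2e_3)\,f_3(r_2e_1)=(k/\tau+k^2\tau^2)(k\tau+k^2/\tau^2)=k^2+k^4+k^3(\tau^3+\tau^{-3}).
\]
As $\tau$ varies, this takes every sufficiently large value.
\end{proof}

A general element of $\Gamma$ has a rotational part, so it cannot be identified with $xy^{-1}$. We deal with this by writing it as a product of boundedly many reflections.

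A reflection $s\in\G$ is {\em supported on} a compact set $D\subset\partial X$ if it maps the closure of $\partial X\smallsetminus D$ into the interior of $D$. This is an open condition on $s$, and it forces the boundary of the mirror to lie in $D$. Compact sets $D_1,\dots,D_q\subset\partial X$ are {\em $R$-separated} if they are pairwise disjoint and, for $i\neq j$, every geodesic with both ends in $D_i$ is at distance at least $R$ from every geodesic with both ends in $D_j$. A compact set is $R$-separated from every sufficiently small compact neighborhood of a point outside it.

\begin{lemma}\label{reflections}
For every $R>0$ there are $q_0$ and $L$ with the following property. Every $a\in\G$ with $\ell_X(a)\geq L$ is a product $s_1\cdots s_q$ of reflections supported on $R$-separated sets $D_1,\dots,D_q$, where $q$ is even and $4\leq q\leq q_0$.
\end{lemma}

\begin{proof}
Let $s_0$ be the reflection $(z_1,z_2,z_3)\mapsto(-z_3,z_2,-z_1)$, which conjugates $a_t$ to $a_{-t}$. Put $s_\pm=a_{\pm T/4}s_0a_{\mp T/4}$. Then $s_+s_-=a_T$, and $s_\pm$ is supported on any given compact neighborhood of $\xi_\pm$ once $T$ is large. In particular, every compact subset of $\partial X$ with nonempty interior supports a reflection.

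Call a nonempty open set $O\subset\G$ {\em good} if there are $R$-separated sets $D_1,\dots,D_q\subset\partial X\smallsetminus\{\xi_\pm\}$, with $q\geq2$ even, such that every element of $O$ is a product $s_1\cdots s_q$ with $s_i$ supported on $D_i$.

Good sets exist. Indeed, the reflections form a connected real analytic manifold $\mathcal R$. At a point $(s_1,s_1,s_2,s_2,\dots)$, the image of the differential of the product map $\mathcal R^q\to\G$ contains each subspace $(1-\operatorname{Ad}s_i)\mathfrak g$. These subspaces span the simple Lie algebra $\mathfrak g$ as $s_i$ ranges over $\mathcal R$. So for a suitable even $q$, the product map is a submersion somewhere, and hence on a dense open set. That set meets the open set of tuples supported on any chosen $R$-separated sets with nonempty interior.

Let $\Sigma\subset\M$ consist of the $\M$-components of those elements of $\mathsf N^-\M\mathsf A\mathsf N^+$ that lie in some good set. It is open and nonempty. We claim that it is closed under multiplication. Let $g_i=n_i^-m_ia_{t_i}n_i^+$ lie in a good set $O_i$, for $i=1,2$. For large $T$, the element $a_T$ moves the supporting sets of $O_2$ close to $\xi_+$, so $O_1a_TO_2a_{-T}$ is good. Also $g_1'=g_1a_T(n_2^-)^{-1}a_{-T}$ lies in $O_1$ for large $T$, and
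\[
g_1'\,a_Tg_2a_{-T}=n_1^-m_1a_{t_1}n_1^+\,m_2a_{t_2}\,(a_Tn_2^+a_{-T})\in\mathsf N^-m_1m_2\mathsf A\mathsf N^+ .
\]
This proves the claim. A nonempty open subsemigroup of a compact connected group is the whole group, so $\Sigma=\M$.

Now fix $m_0\in\M$, and choose $g_0=n^-m_0a_{t}n^+$ in a good set $O$. For $m\in\M$ and $T>0$, put $u=a_{-T}(n^+)^{-1}a_T$ and $w=n^-u$. Then
\[
g:=w\,ma_{t+T}\,w^{-1}a_{-T}=n^-u\,ma_t\,n^+\big(a_T(n^-)^{-1}a_{-T}\big)
\]
tends to $g_0$ as $m\to m_0$ and $T\to\infty$. Thus $g\in O$ for $m$ near $m_0$ and $T$ large, and $ma_{t+T}$ is conjugate to $ga_T=gs_+s_-$. The last element has the required form, since small neighborhoods of $\xi_\pm$ can be added to the supporting sets of $O$. Covering $\M$ by finitely many such neighborhoods of points $m_0$ gives $q_0$ and $L$.
\end{proof}

Given $a=s_1\cdots s_q$ as in Lemma \ref{reflections}, the usual Schottky argument shows that $\langle s_1,\dots,s_q\rangle$ is convex cocompact and is the free product of the groups $\langle s_i\rangle$. Let $Q_a$ be its even subgroup, which is free on the elements $z_i=s_1s_i$, $2\leq i\leq q$. We have
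\begin{equation}\label{word}
a=z_2\,z_3^{-1}z_4\cdots z_{q-1}^{-1}z_q .
\end{equation}
Put
\[
Z_a=\{z_i:2\leq i\leq q\}\cup\{z_iz_j:2\leq i<j\leq q\}.
\]
The elements of $Z_a\cup\{a\}$ have primitive and pairwise non-proportional images in the abelianization of $Q_a$. So they form an independent family.

Each element of $Z_a$ is conjugate to $a_t$ for some $t\geq2R$. For $z_i$, this holds because the mirrors of $s_1$ and $s_i$ have their boundaries in $D_1$ and $D_i$, and are therefore at distance at least $R$. The same argument applies to $z_iz_j=(s_1s_is_1)s_j$, because the mirror of $s_1s_is_1$ has its boundary in $s_1D_i\subset D_1$.

We can now construct $\Lambda$, assuming Theorem \ref{combination}.

\begin{proof}[Proof of Theorem \ref{almost}]
Let $N$ be the intersection of the subgroups of index at most $n$ in $\Gamma$. It has finite index, and so has Property (T). Applying Lemma \ref{primitive} to two non-commuting elements of $N\cap\mathsf{SO}(2,1)^\circ$, we find an element $c$ of this subgroup that is primitive in $\Gamma$. It is conjugate to $a_{t_0}$ for some $t_0>0$. By Lemma \ref{T}(1), there is $C$ such that $\ell(c)\leq C$ in every action of $N$ on a complete $\mathrm{CAT}(-1)$ space.

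Let $t_1$ be given by Lemma \ref{pants}, and let $q_0$ and $L$ be given by Lemma \ref{reflections} for $R=t_1/2$. Put
\[
B=q_0(2C+3K),
\]
and let $\mathcal A$ be given by Lemma \ref{detect} for $\varepsilon$, $B$ and $L$. We form a finite tree of groups as follows.
\begin{itemize}
\item The root is $\Gamma$.
\item For each $a\in\mathcal A$, attach $Q_a$ to the root along $\langle a\rangle$.
\item For each $z\in Z_a$, choose $t\geq t_1$ with $z$ conjugate to $a_t$. Attach to $Q_a$ the corresponding group $P_{a,z}=\langle x,y\rangle$ from Lemma \ref{pants}, identifying $z$ with $xy^{-1}$.
\item Attach to each $P_{a,z}$ three new copies of $\Gamma$, called {\em leaves}, identifying their copies of $c$ with $x$, $y$ and $xy$ respectively.
\end{itemize}
Let $\Lambda$ be the fundamental group of this tree of groups. It is torsion-free, because the vertex groups are.

The incident edge generators form an independent family at each vertex. For $P_{a,z}$, this is again seen in the abelianization. Every vertex group is given as a subgroup of $\SL_3(\HH)$, and any two identified elements are conjugate in $\mathsf{GL}_3(\HH)$ to the same $ma_t$. Working outward from the root, we conjugate the vertex groups so that identified elements become equal. After composing with $\iota$, the hypotheses of Theorem \ref{combination} hold with $d=15$. Hence $\Lambda$ embeds as a $P_1$-Anosov subgroup of $\SL_{226}(\R)$.

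Let $\Lambda'<\Lambda$ have index at most $n$, and let $\Lambda''<\Lambda'$ be the kernel of the action of $\Lambda$ on $\Lambda/\Lambda'$. In each leaf, the stabilizer of every coset has index at most $n$. So $\Lambda''$ contains the copy of $N$ in each leaf, and in particular each copy of $c$. It therefore contains each $P_{a,z}$, hence each $Z_a$, hence each $Q_a$, and hence $\mathcal A$. As $\Lambda''$ is normal and $\mathcal A$ normally generates $\Gamma$, it contains the root. This proves (1).

Finally, let $\Lambda'$ act on a complete $\mathrm{CAT}(-1)$ space. In each $P_{a,z}$, the elements $x$, $y$ and $xy$ have $\ell\leq C$, by the choice of $C$. By \eqref{bochi}, we get $\disp(\{x,y\})\leq C+K$, so that
\[
\ell(z)=\ell(xy^{-1})\leq 2C+2K\qquad\text{for all }z\in Z_a.
\]
Since $z_jz_i$ is conjugate to $z_iz_j$, a second application of \eqref{bochi} gives $\disp(\{z_2,\dots,z_q\})\leq2C+3K$. By \eqref{word}, we have $\ell(a)\leq B$ for every $a\in\mathcal A$. Lemma \ref{detect} now yields $\disp(S)<\varepsilon$, which is (2).
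\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\varepsilon_0$ be given by Lemma \ref{T}(2) for $\Gamma$ and $S$. Let $\Lambda$ be given by Theorem \ref{almost} for $\varepsilon=\varepsilon_0/\kappa$ and $n$. Suppose that a subgroup of index at most $n$ acts on a $\kappa$-pinched manifold $Y$. As $Y$ is $\mathrm{CAT}(-1)$, we have $\disp(S)<\varepsilon_0/\kappa$. After multiplying distances by $\kappa$, the curvature is at least $-1$ and $\disp(S)<\varepsilon_0$. So $\Gamma$ fixes a point of $Y$.

Applying this to each factor, we see that the infinite group $\Gamma$ has relatively compact image in $\Isom(Y_1)\times\cdots\times\Isom(Y_q)$. The representation therefore cannot be discrete and faithful.
\end{proof}

\begin{remark}
Neither curvature bound can be dropped from Theorem \ref{main}. Every Anosov subgroup of $\SL_d(\R)$ acts properly on the associated symmetric space $(Y,g_Y)$, whose curvature lies in $[-1,0]$ after scaling. It also acts properly on $\R\times Y$ with the complete metric $dr^2+e^{2r}g_Y$, whose curvature is at most $-1$.
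\end{remark}

\section{Anosov subgroups and trees of groups}\label{trees}

To prove Theorem \ref{combination}, we pass to tensor squares and bend along each edge by a linear reflection of large norm. We then obtain the singular value gap from the following theorem of Birkhoff \cite{Bir}. If a linear map sends the interior of one proper cone into the interior of another, and the image has diameter $\Delta$ in the Hilbert metric, then the map is $\tanh(\Delta/4)$-Lipschitz for the two Hilbert metrics.

\begin{proof}[Proof of Theorem \ref{combination}]
We may assume that the tree has an edge. Put $W=(\R^d\otimes\R^d)\oplus\R$ and $\hat\rho_v=(\rho_v\otimes\rho_v)\oplus1$. Each $\hat\rho_v$ is $P_1$-Anosov. We drop the index $v$ when it is clear, and we extend linear forms on $\R^d\otimes\R^d$ to $W$ by zero. For a vector $u$ and a form $\psi$, we write $u\psi$ for the map $w\mapsto\psi(w)u$.

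\smallskip
\noindent{\em Step 1: positivity.}
Let $\mathcal C$ be the invariant cone. The rank-one limits in (A2) map $\mathcal C$ into itself. So at each vertex we may take $p_\xi\in\mathcal C$ and $\varphi_\xi\geq0$ on $\mathcal C$. The multiples in (A2) are then positive, and (A1) gives $\varphi_\eta(p_\xi)>0$ for $\xi\neq\eta$.

For an edge $e$, let $p_\pm$ and $\varphi_\pm$ be the vectors and forms at the attracting and repelling points $c_e^\pm$ of $c_e$. Up to positive scalars, they depend only on the matrix $\rho(c_e)$, so we may use the same ones at both ends of $e$. By the hypothesis on eigenvalues, there is $\lambda_e>1$ such that
\[
\rho(c_e)p_\pm=\lambda_e^{\pm1}p_\pm,\qquad \varphi_\pm\circ\rho(c_e)=\lambda_e^{\mp1}\varphi_\pm .
\]
Let $T_e\subset W$ be the closed convex cone spanned by $p_+\otimes p_+$, $p_+\otimes p_-$ and $p_-\otimes p_-$. Put
\[
\Phi_e=\{\varphi_+\otimes\varphi_+,\ \varphi_+\otimes\varphi_-,\ \varphi_-\otimes\varphi_-\}.
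\]

Suppose that $e$ and $e'$ are incident to $v$, possibly with $e=e'$. Let $\mathcal D(v,e,e')$ be the set of $\delta\in H_v$ that have minimal length in their double coset $\langle c_e\rangle\delta\langle c_{e'}\rangle$, where we exclude the identity if $e=e'$. Let $\mathcal K(v,e,e')$ be the closure of the set of matrices $\hat\rho(\delta)/\|\hat\rho(\delta)\|$ with $\delta\in\mathcal D(v,e,e')$. This set is compact. We claim that
\begin{equation}\label{positive}
\varphi(kw)>0\qquad\text{for all }\varphi\in\Phi_e,\ k\in\mathcal K(v,e,e'),\ w\in T_{e'}\smallsetminus\{0\}.
\end{equation}

First suppose that $k$ is a multiple of some $\hat\rho(\delta)$. By independence, $\delta\{c_{e'}^\pm\}$ is disjoint from $\{c_e^\pm\}$, and \eqref{positive} follows.

Otherwise, $k$ is a positive multiple of $(p_\xi\otimes p_\xi)(\varphi_\eta\otimes\varphi_\eta)$, where $\delta_j\to\xi$ and $\delta_j^{-1}\to\eta$ for some sequence in $\mathcal D(v,e,e')$. If $\xi=c_e^\pm$, then hyperbolicity gives $|c_e^{\mp m}\delta_j|<|\delta_j|$ for a large fixed $m$ and all large $j$, contrary to minimality. So $\xi\notin\{c_e^\pm\}$, and similarly $\eta\notin\{c_{e'}^\pm\}$. Again \eqref{positive} follows.

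By compactness, we can choose proper cones $C_e\subset W$, with $T_e\smallsetminus\{0\}\subset\inte C_e$, such that \eqref{positive} still holds for all $w\in C_{e'}\smallsetminus\{0\}$. Choose also proper cones $C_e^0$ with
\[
T_e\smallsetminus\{0\}\subset\inte C_e^0\qquad\text{and}\qquad C_e^0\smallsetminus\{0\}\subset\inte C_e.
\]

\smallskip
\noindent{\em Step 2: the representation.}
The vector $u_e=p_+\otimes p_-$ and the form $\psi_e=\varphi_+\otimes\varphi_-$ are both fixed by $\hat\rho(c_e)$, and $\psi_e(u_e)=0$. For $\theta>0$, define
\[
\sigma_e(w,z)=(w,z)+\big(\theta\psi_e(w)-2z\big)\big(\tfrac\theta2u_e,1\big),\qquad w\in\R^d\otimes\R^d,\ z\in\R.
\]
Then $\sigma_e$ is an involution that commutes with $\hat\rho(c_e)$.

Fix a vertex $v_0$. Define matrices $t_v$ by $t_{v_0}=1$ and $t_{v'}=t_v\sigma_e$ whenever $e=\{v,v'\}$. The representations $t_v\hat\rho_vt_v^{-1}$ agree on the edge groups. So they define a homomorphism $\varrho:\Lambda\to\SL(W)$. We will show that $\varrho$ is $P_1$-Anosov when $\theta$ is large.

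\smallskip
\noindent{\em Step 3: contraction.}
A {\em block from $e'$ to $e$} is a matrix
\[
A=\sigma_e\hat\rho(c_e^m\delta),\qquad m\in\Z,\quad\delta\in\mathcal D(v,e,e').
\]
We assign it the size $|A|=1+|m|+|\delta|$. We have
\[
\sigma_e\hat\rho(c_e^m)=\hat\rho(c_e^m)+\tfrac{\theta^2}{2}u_e\psi_e+O(\theta),
\]
with an error term independent of $m$. Divide this matrix by $\theta^2+\lambda_e^{2|m|}$ and let $\theta\to\infty$, with $m$ varying arbitrarily. The resulting matrices are bounded, and each limit point has the form
\[
J=\alpha\,u_e\psi_e+\beta\,(p_\pm\otimes p_\pm)(\varphi_\mp\otimes\varphi_\mp),\qquad\alpha,\beta\geq0,\quad\alpha+\beta>0 .
\]
By Step 1, the matrix $Jk$ maps $C_{e'}\smallsetminus\{0\}$ into $T_e\smallsetminus\{0\}$ for every $k\in\mathcal K(v,e,e')$. By compactness, we can therefore fix $\theta$ and $\varepsilon_1>0$ such that every block $A$ from $e'$ to $e$ satisfies
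\begin{equation}\label{cones}
A(C_{e'})\subset C_e^0,\qquad \|Aw\|\geq\varepsilon_1\|A\|\,\|w\|\quad\text{for all }w\in C_{e'}.
\end{equation}
From now on, $b$ and $C$ denote positive constants that may depend on $\theta$ and may change from line to line.

Minimality of $\delta$ gives $|\delta|\leq|c_e^m\delta|$, and hence $|c_e^m|\leq2|c_e^m\delta|$. Cyclic subgroups of $H_v$ are undistorted, $\hat\rho_v$ is $P_1$-Anosov, and $\sigma_e$ is now fixed. Therefore $\gap(A)\geq b|A|-C$. By \eqref{cones}, nonzero vectors $w,w'\in C_{e'}$ satisfy
\[
\frac{\|Aw\wedge Aw'\|}{\|Aw\|\,\|Aw'\|}\leq\varepsilon_1^{-2}e^{-\gap(A)}\leq Ce^{-b|A|}.
\]
On $\mathbb P(C_e^0)$, the Hilbert metric of $C_e$ is bounded and is bi-Lipschitz to the angle metric. So $A(C_{e'})$ has Hilbert diameter at most $Ce^{-b|A|}$. By Birkhoff's theorem, $A$ has Lipschitz constant at most $\tanh(Ce^{-b|A|})$. Since $|A|\geq1$, this is at most $e^{-b|A|}$ after decreasing $b$.

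Now let $A=A_0\cdots A_r$, where $A_i$ is a block from $e_{i+1}$ to $e_i$. Then $A(C_{e_{r+1}})$ lies in $C^0_{e_0}$ and has angular diameter at most $C\exp(-b\sum_i|A_i|)$. Evaluating $A$ on a fixed basis of $W$ contained in $C_{e_{r+1}}$, we get
\[
\|{\textstyle\bigwedge^2}A\|\leq C\|A\|^2\exp\Big(-b\sum_i|A_i|\Big).
\]
In other words,
\begin{equation}\label{product}
\gap(A_0\cdots A_r)\geq b\sum_i|A_i|-C,
\end{equation}
with constants independent of $r$.

\smallskip
\noindent{\em Step 4: normal forms.}
Let $g\in\Lambda$. By Bass--Serre theory, there is a closed edge path $v_0,e_1,v_1,\dots,e_r,v_r=v_0$ in the finite tree, and an expression $g=\gamma_0\cdots\gamma_r$ with $\gamma_i\in H_{v_i}$, such that $\gamma_i\notin\langle c_{e_i}\rangle$ whenever $0<i<r$ and $e_i=e_{i+1}$. We then have
\[
\varrho(g)=\hat\rho(\gamma_0)\,\sigma_{e_1}\hat\rho(\gamma_1)\cdots\sigma_{e_r}\hat\rho(\gamma_r).
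\]
Fix an edge $e_0$ at $v_0$ and an element $\delta_*\in\mathcal D(v_0,e_0,e_0)$, and put $e_{r+1}=e_0$. Multiplying $g$ by $\delta_*$ on the left or right if necessary, we may assume that $\gamma_0,\gamma_r\notin\langle c_{e_0}\rangle$. This changes $|g|$ and $\gap(\varrho(g))$ by bounded amounts.

For $0\leq i\leq r$, we can now write $\gamma_i\in\langle c_{e_i}\rangle\delta_i\langle c_{e_{i+1}}\rangle$ with $\delta_i\in\mathcal D(v_i,e_i,e_{i+1})$. Put $\delta_{r+1}=\delta_*$. Each $\sigma_e$ commutes with $\hat\rho(c_e)$, so collecting powers of the $c_{e_i}$ gives integers $m_i$ such that
\[
g\delta_*=\prod_{i=0}^{r+1}c_{e_i}^{m_i}\delta_i,\qquad
\sigma_{e_0}\varrho(g)\sigma_{e_0}\hat\rho(\delta_*)=\prod_{i=0}^{r+1}\sigma_{e_i}\hat\rho(c_{e_i}^{m_i}\delta_i).
\]
The second product is a product of blocks $A_i$ as in \eqref{product}. The first shows that $|g|\leq C\sum_i|A_i|$. We conclude that $\gap(\varrho(g))\geq b|g|-C$, so $\varrho$ is $P_1$-Anosov. Its kernel is finite and $\Lambda$ is torsion-free, so $\varrho$ is faithful. Finally, $\dim W=d^2+1$.
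\end{proof}

\end{document}
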